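\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\X{{X_n}}
\def\Y{{Y_n}}
\def\Sy{{\mathcal S}}
\def\OO{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Zc{{\mathcal Z}}
\def\Jc{{\mathcal J}}
\def\Nc{{\mathcal N}}
\def\Vc{{\mathcal V}}
\def\Ec{{\mathcal E}}
\def\Fc{{\mathcal F}}
\def\Xf{{\mathfrak X}}
\def\tH{{\widetilde H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}

\title{Lattice diagram determinants with an extra cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a partition of $n-1$. We write $\mu+ij$ for the lattice diagram
made of the Ferrers diagram of $\mu$ and one more cell $(i,j)$, placed anywhere
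outside it. We determine, in both sets of variables, the space $M_{\mu+ij}$
spanned by the partial derivatives of the corresponding determinant. It is a
direct sum of $s$ regular representations of $\Sy_n$, where $s$ counts the
cells outside $\mu$ that are weakly south-west of $(i,j)$. Its Frobenius
characteristic is a combination of Macdonald polynomials with Pieri
coefficients, and its vanishing ideal is the ideal of leading forms of an
explicit set of $s\,n!$ points. The case $s=1$ is the $n!$ theorem. We also give
generators for the vanishing ideal of the $Y$-free component.
\end{abstract}

\maketitle

\section{Introduction}

By a {\sl lattice diagram} we mean a set $L$ of $n$ cells $(a,b)$ with
$a,b\ge0$, where $a$ is the row of the cell and $b$ is its column. A partition
$\mu$ is identified with its Ferrers diagram $\{(a,b): b<\mu_{a+1}\}$, and
$\mu'$ is its conjugate. With $\X=x_1,\ldots,x_n$ and $\Y=y_1,\ldots,y_n$, the
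determinant of $L$ is
$$
\Delta_L=\det\left\|\frac{x_m^{a}\,y_m^{b}}{a!\,b!}\right\|_{1\le m\le n,\ (a,b)\in L}
\ \in\ R_n=\C[\X;\Y].
$$
The order of the cells only affects its sign. Let $M_L$ be the span of the
partial derivatives of all orders of $\Delta_L$, and let
$$
I_L=\{P\in R_n : P(\partial\X;\partial\Y)\Delta_L=0\}
$$
be the {\sl vanishing ideal}. The symmetric group $\Sy_n$ acts diagonally, and
$M_L$ is a bigraded $\Sy_n$-module. Its Frobenius characteristic, with $t$
recording the degree in $\X$ and $q$ the degree in $\Y$, is denoted by $C_L$.
We also put $M^0_L=M_L\cap\C[\X]$ and $I^0_L=I_L\cap\C[\X]$.

For a Ferrers diagram $\nu$, Haiman \cite{H} proved the conjecture of Garsia and
Haiman \cite{GH}: the module $M_\nu$ is the regular representation, and $C_\nu$
is the modified Macdonald polynomial $\tH_\nu$. Bergeron, Bergeron, Garsia,
Haiman and Tesler \cite{BBGHT} began the study of other diagrams. Their
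Conjecture~I.1 predicts that $M_L$ is a multiple of the regular representation.
For a Ferrers diagram with a hole they conjectured the multiplicity and an
expansion in Macdonald polynomials. Bergeron, Garsia and Tesler \cite{BGT}
proved that $M_L$ is such a multiple when $L$ lies in one column, and gave a
family of two-dimensional examples. For a diagram with a hole, the $Y$-free
component was determined in \cite{ABB}, and Aval and Bergeron \cite{AB} found
generators of its vanishing ideal, as a step toward describing $I_L$.

Here we treat, in both sets of variables, the diagrams obtained by {\sl adding}
a cell in an arbitrary position. Let $\mu$ be a partition of $n-1$, let
$(i,j)\notin\mu$, and put
$$
\mu+ij=\mu\cup\{(i,j)\},\qquad
\Gamma=\{(a,b)\notin\mu:\ 0\le a\le i,\ 0\le b\le j\},\qquad s=|\Gamma|.
$$
Our main result, Theorem~\ref{main}, states that $M_{\mu+ij}$ is a direct sum of
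$s$ regular representations. In particular
$$
\dim M_{\mu+ij}=s\cdot n!,
$$
and the prediction of \cite{BBGHT} holds for all these diagrams, of which there
are infinitely many for each $\mu$. The theorem also expands $C_{\mu+ij}$ in
Macdonald polynomials and identifies $I_{\mu+ij}$ with the ideal of leading
forms of a finite set of points. For example, $\mu=(1)$ and $(i,j)=(1,1)$ give
the determinant $x_2y_2-x_1y_1$, with $s=3$ and
$$
C_{\mu+ij}=\frac{t-q^2}{t-q}\,\tH_{11}+\frac{q-t^2}{q-t}\,\tH_{2}
=(1+q+t)\,s_2+(q+t+qt)\,s_{11}.
$$
As far as we know, these modules had not been determined in general. We give
explicit generators for $I^0_{\mu+ij}$, but we do not obtain such a list for the
full ideal $I_{\mu+ij}$.

The proof relies on Haiman's theorems on the Hilbert scheme and on polygraphs.
The closest earlier work is that of Guo, Kang, Su and Xiong \cite{GKSX}. They
proved the $N!/k$ conjecture by showing that the Procesi bundle is regular, in
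the sense of Castelnuovo and Mumford, on the projective spaces that parametrize
the removal of a corner. From them we take the idea of aiming at regularity and
of deriving it from Haiman's common basis theorem and local cohomology argument.
Adding a cell leads to different projective spaces. We reach these by adjoining
a whole row to $\mu$ and then removing all but one of the added points. This
calls for a vanishing theorem for the removal of any number of points from a
line.

Section~2 gathers the results that we quote and two lemmas. Section~3 proves the
vanishing theorem. We determine $M_{\mu+ij}$ in Section~4 and $I^0_{\mu+ij}$ in
Section~5.

\section{Some preliminary results}

For the pairing $\langle P,Q\rangle=P(\partial\X;\partial\Y)Q|_{\X=\Y=0}$ we have
$M_L=I_L^\perp$, so $C_L$ is also the Frobenius characteristic of $R_n/I_L$. We
agree that $\Delta_{\mu+ab}$, $M_{\mu+ab}$ and $C_{\mu+ab}$ are zero if $(a,b)$
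is in $\mu$ or has a negative coordinate. A power sum operator moves one cell at
a time \cite[Proposition~I.1]{BBGHT}, and no cell of $\mu$ can move. Hence, for
$(a,b)\ne(0,0)$,
\begin{equation}\label{move}
\sum_{m=1}^n\partial_{x_m}^{a}\partial_{y_m}^{b}\,\Delta_{\mu+ij}
=\pm\,\Delta_{\mu+(i-a,\,j-b)}.
\end{equation}

Let $H_n$ be the Hilbert scheme of ideals $J\subset\C[x,y]$ of colength $n$. It
is smooth of dimension $2n$. Its tautological bundle $B$ has fibre $\C[x,y]/J$.
The isospectral Hilbert scheme $\Xf_n\subset H_n\times(\C^2)^n$ is the reduced
scheme of ideals together with an ordering $P_1,\ldots,P_n$ of their support,
counted with multiplicity. The {\sl Procesi bundle} $\Pc$ is the direct image of
$\OO_{\Xf_n}$ on $H_n$. It is a quotient algebra of $R_n\otimes\OO_{H_n}$. We
write $\Alt$ for antisymmetrization.

\begin{thm}[Haiman {\cite[Section~3]{H}}]\label{haiman}
\begin{enumerate}
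\item[(a)] $\Xf_n$ is the blow-up of $(\C^2)^n$ along the ideal $\mathfrak a$
generated by the alternating polynomials.
\item[(b)] $\Pc$ is locally free and its fibres are regular representations. Its
invariant part is $\OO_{H_n}$. Its alternating part is $\Lambda^nB$, with
$\det\|g_l(x_m,y_m)\|$ corresponding to $g_1\wedge\cdots\wedge g_n$.
\item[(c)] The pairing $\Pc\otimes\Pc\to\Lambda^nB$, $f\otimes g\mapsto\Alt(fg)$,
is perfect.
\item[(d)] The fibre of $\Pc$ at the monomial ideal of a partition $\nu$ has
Frobenius characteristic $\tH_\nu$.
\end{enumerate}
\end{thm}

Write $[l]=\{1,\ldots,l\}$. For $f\colon[l]\to[N]$, let $W_f$ be the space of
tuples $(P_1,\ldots,P_N,Q_1,\ldots,Q_l)$ of points of $\C^2$ with $Q_u=P_{f(u)}$
for all $u$. The coordinates of $P_m$ are $(x_m,y_m)$. The {\sl polygraph}
$\Pi(N,l)$ is the reduced union of the $W_f$. For $0\le r\le N$ and
$0\le d\le l$, let $Y(m,r,d)$ be the reduced union of the spaces
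$W_f\cap\{x_v=0: v\in T\}$, over all $f$ and all $T\subseteq[r]\setminus f([d])$
with $|T|\ge m$.

\begin{thm}[Haiman {\cite[Theorem~4.2]{H}}]\label{polygraph}
The coordinate ring of $\Pi(N,l)$ has a basis over $\C[Y_N]$ such that the ideal
of each $Y(m,r,d)$ is spanned by a subset of this basis.
\end{thm}

We call a point {\sl generic} if its coordinates $y_1,\ldots,y_N$ are distinct.
Over the generic locus the $W_f$ are disjoint, and $\Xf_N\to(\C^2)^N$ is an
isomorphism. A closed subscheme that is flat over $\C[Y_N]$ is the
scheme-theoretic closure of its generic part.

Fix $0\le d\le k\le N$. Let $\Sigma_d\subseteq\Pi(N,d)$ be the reduced union of
all the spaces $W_f\cap\{x_1=\cdots=x_k=0\}$. Let $\Sigma'_d$ be the union of
those for which $f$ is not an injection of $[d]$ into $[k]$. Denote by $V_d$ and
$V'_d$ the closures of their generic parts in $\Xf_N\times(\C^2)^d$.

\begin{lem}\label{flat}
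The schemes $V_d$ and $V'_d$ are flat over $\C[Y_N]$.
\end{lem}

\begin{proof}
Let $\Sigma$ be $\Sigma_d$ or $\Sigma'_d$. For $g\ge0$, let $\Sigma(g)$ be its
reduced preimage in $\Pi(N,d+gN)$. We claim that $\C[\Sigma(g)]$ is free over
$\C[Y_N]$. For $\Sigma_d$ this follows from Theorem~\ref{polygraph}, because
$\Sigma_d(g)=Y(k,k,0)$. The set $\Sigma'_0$ is empty. For $d\ge1$, the same
theorem shows that the scheme-theoretic intersection
$$
Y(k,k,0)\cap Y(k-d+1,k,d)
$$
has a free coordinate ring. On the generic locus, $Y(k-d+1,k,d)$ misses $W_f$ if
$f$ maps $[d]$ injectively into $[k]$. Otherwise it contains
$W_f\cap\{x_1=\cdots=x_k=0\}$. So the intersection is $\Sigma'_d(g)$, and the
claim follows.

We now argue as in \cite[Section~3]{H}. Group the last $gN$ points $Q_u$ into $g$
blocks of size $N$, and consider the functions on $\Sigma(g)$ that alternate in
each block. They form a direct summand of $\C[\Sigma(g)]$. They vanish on every
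component on which some block is not a permutation of $(P_1,\ldots,P_N)$. Hence
setting each block equal to $(P_1,\ldots,P_N)$ maps them isomorphically onto
$\mathfrak a^g\C[\Sigma]$. Thus every $\mathfrak a^g\C[\Sigma]$ is flat over
$\C[Y_N]$, and so is the blow-up of $\Sigma$ along $\mathfrak a$. By
Theorem~\ref{haiman}(a), this blow-up is a closed subscheme of
$\Xf_N\times(\C^2)^d$. It agrees with $\Sigma$ on the generic locus, so it is
$V_d$ or $V'_d$.
\end{proof}

A coherent sheaf $\Ec$ on a projective space over a Noetherian ring is
{\sl regular} if $H^r(\Ec(-r))=0$ for all $r\ge1$. In that case $\Ec$ is
generated by its sections and $\Ec(1)$ is regular \cite[Section~1.8]{Laz}.

\begin{lem}\label{linear}
Let $U$ be a Noetherian affine scheme and let $W\subseteq\PP^k_U$ be a closed
subscheme. Let $\Ec$ be a vector bundle on $W$ that has $\OO_W$ as a direct
summand. Suppose that $H^r(\Ec\otimes\Omega^d(d))=0$ for $r>0$ and $0\le d\le k$.
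Then any finite set of generators of $H^0(\Ec)$ extends to a resolution
$$
\cdots\to\OO_W(-2)^{b_2}\to\OO_W(-1)^{b_1}\to\OO_W^{b_0}\to\Ec\to0 .
$$
\end{lem}

\begin{proof}
Beilinson's resolution of the diagonal gives a resolution of $\Ec$ on $\PP^k_U$
whose $d$-th term is $H^0(\Ec\otimes\Omega^d(d))\otimes\OO(-d)$. Since
$H^{m}(\PP^k,\OO(-m))=0$ for $m\ge1$, the sheaf $\Ec$ is regular. So is its
summand $\OO_W$.

Let $\Ec'$ be the kernel of the map $\OO_W^{b_0}\to\Ec$ given by the generators.
This map is onto, also on sections, so $H^1(\Ec')=0$. For $r\ge2$, the group
$H^r(\Ec'(1-r))$ lies between $H^{r-1}(\Ec(1-r))=0$ and
$H^r(\OO_W(1-r))^{b_0}=0$. Hence $\Ec'(1)$ is regular, and we repeat the
construction with it.
\end{proof}

\section{The Procesi bundle along a line}

Let $n,k\ge0$ and $N=n+k$. We consider the scheme
$$
\Zc=\Zc_{n,k}=\{(J,J')\in H_n\times H_N:\ xJ\subseteq J'\subseteq J\}.
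$$
A version with full flags was studied by Carlsson, Gorsky and Mellit \cite{CGM}.
Let $p\colon\Zc\to H_N$ be the projection, which is proper. In this section $B$
is the tautological bundle of $H_N$, and $\Pc$ is the pullback to $\Zc$ of the
Procesi bundle of $H_n$. The quotients $J/J'$ form a subbundle $K\subseteq p^*B$
of rank $k$, which is killed by $x$.

Let $H_N^\circ$ be the open set where the kernel of $x$ on $\C[x,y]/J'$ has
dimension at most $k+1$. Fix a point where this dimension is exactly $k+1$, and
let $U$ be the spectrum of its local ring. Choose a map $B\to\OO_U^{N-k-1}$
whose composite with multiplication by $x$ is onto, and let $\Vc$ be the kernel
of the composite. Then $\Vc$ is a subbundle of rank $k+1$, and it contains the
kernel of $x$ after any base change. So $K$ has corank one in $p^*\Vc$. Since $K$
determines $J$, the scheme $p^{-1}(U)$ is closed in the bundle $\PP^k_U$ of
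hyperplanes of $\Vc$. On it we have
$$
\OO(1)=p^*\Vc/K,\qquad \Omega^d(d)=\Lambda^dK.
$$

\begin{thm}\label{resolution}
On $p^{-1}(U)$ there is an exact sequence
$$
\cdots\to\OO(-2)^{b_2}\to\OO(-1)^{b_1}\to\OO^{b_0}\to\Pc\to0
$$
in which the map onto $\Pc$ is given by elements of $R_n$.
\end{thm}

The proof takes three lemmas. We use twice the following standard
{\sl factorization} (compare \cite[Lemma~3.3.1]{H}). Suppose that the support of
$J'$ splits into two parts with no $y$-coordinate in common. Then, \'etale
locally near $J'$, the scheme $H_N$ is a product $H_{N_1}\times H_{N_2}$, and
$\Zc$ is a disjoint union of products $\Zc_{n_1,k_1}\times\Zc_{n_2,k_2}$. On each
product, $K$ is the direct sum of the two corresponding bundles, and $\Pc$ is a
sum of copies of the external product of the two Procesi bundles. The schemes
$\Xf_N$ and $V_0$ factor in the same way.

\begin{lem}\label{smooth}
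The scheme $\Zc$ is smooth of pure dimension $2n+k$. The map
$\Zc\to\Sym^k\C\times\Sym^n\C$ given by the eigenvalues of $y$ on $J/J'$ and on
$\C[x,y]/J$ is flat.
\end{lem}

\begin{proof}
Put $x=u^2$. Sending $(J,J')$ to $J'\oplus uJ\subset\C[u,y]$ identifies $\Zc$
with a union of components of the fixed locus of $u\mapsto-u$ in $H_{N+n}$. So
$\Zc$ is smooth, and each component contains a monomial ideal.

At a monomial ideal, a cell with arm $a$ and leg $l$ contributes the cotangent
weights $u^{l+1}y^{-a}$ and $u^{-l}y^{a+1}$ of $H_{N+n}$ \cite{ES}. Here the leg
is measured in the direction of $u$. Exactly one of the two weights is even in
$u$, so the dimension is $N+n$. The first weight is even when $l$ is odd. In each
column there are as many cells of odd leg as cells with an odd exponent of $u$,
so this happens for exactly $n$ cells.

The subschemes supported on $y=0$ are those that have a limit under a
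one-parameter group giving $u$ the weight $1$ and $y$ a large negative weight.
They form a union of Bia\l ynicki-Birula cells, and by the count above each cell
has dimension $n$. So the fibre of our map over the origin has dimension $n$. By
scaling $y$ and by semicontinuity, no fibre has larger dimension. Since source
and target are smooth, the map is flat.
\end{proof}

Let $D\subseteq H_N$ be the closed set on which all $N$ points have the same
$y$-coordinate. We write $\mathcal H^r_D$ for local cohomology along $D$.

\begin{lem}\label{depth}
The sheaf $p_*\Pc$ is generated by $R_n$. For $0\le d\le k$ and $r<N-1$ we have
$\mathcal H^r_D\big(p_*(\Pc\otimes\Lambda^dK)\big)=0$.
\end{lem}

\begin{proof}
Let $V=V_0\subseteq\Xf_N$, and let $\Sy_k$ permute the first $k$ points. Put
$\widetilde\Zc=\Xf_n\times_{H_n}\Zc$ and $T=\Sym^k\C\times\C^n$. The scheme
$\widetilde\Zc$ is finite and flat over $\Zc$, so it is Cohen--Macaulay. By
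Lemma~\ref{smooth} it is equidimensional over $T$, hence flat over $T$. It is
reduced on the generic locus, hence reduced. By Lemma~\ref{flat}, the quotient
$V/\Sy_k$ is also flat over $T$.

Recording $J'$, the support of $J/J'$ and the ordered support of $J$ defines a
proper surjective morphism $g\colon\widetilde\Zc\to V/\Sy_k$. If $N\le2$, then
$J$ is determined by these data, so $g$ is a closed immersion and therefore an
isomorphism. By factorization, $g$ is an isomorphism for every $N$ over the open
subset of $T$ where there is at most one coincidence among the $N$ coordinates.
The complement has codimension at least two in $T$, and both schemes are flat
over $T$. It follows that $g_*\OO_{\widetilde\Zc}=\OO_{V/\Sy_k}$, that is,
$$
p_*\Pc=\OO_V^{\Sy_k}
$$
as sheaves on $H_N$. The right side is generated by the $\Sy_k$-invariant
polynomials. These are generated by $R_n$, in the last $n$ points, together with
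the diagonal power sums in all $N$ points. The power sums are functions on $H_N$,
which proves the first assertion.

The algebra $\OO_V\otimes B^{\otimes d}$ defines a closed subscheme of
$\Xf_N\times(\C^2)^d$ that is flat over $V$, hence over $\C[Y_N]$. It agrees with
$V_d$ on the generic locus, so it is $V_d$. Since $\Lambda^dK$ is a subbundle of
$p^*\Lambda^dB$, the sheaf $p_*(\Pc\otimes\Lambda^dK)$ consists of the sections
of $\OO_V^{\Sy_k}\otimes\Lambda^dB$ that lie in $\Lambda^dK$ on the generic
locus. There $B$ has a basis formed by the idempotents of the $N$ points, and $K$
is spanned by the first $k$ of them. So an alternating section lies in
$\Lambda^dK$ exactly when it vanishes on $V'_d$.

Therefore $p_*(\Pc\otimes\Lambda^dK)$ is the $\Sy_k$-invariant and
$\Sy_d$-alternating part of the ideal of $V'_d$ in $V_d$. By Lemma~\ref{flat},
this ideal is flat over $\C[Y_N]$. The preimage of $D$ is cut out by the $N-1$
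differences $y_m-y_{m+1}$. So the local cohomology of the ideal, and of each of
its direct summands, vanishes in degrees less than $N-1$.
\end{proof}

\begin{lem}\label{vanishing}
For $0\le d\le k$ and $r>0$, the sheaf $R^rp_*(\Pc\otimes\Lambda^dK)$ vanishes
on $H_N^\circ$.
\end{lem}

\begin{proof}
Put $\Fc=\Pc\otimes\Lambda^dK$. We use induction on $N$, the case $N\le1$ being
clear. Near a point of $H_N^\circ\setminus D$ we can factor. On a product that
meets the fibre, $J/J'$ has codimension at most one in the kernel of $x$, so the
same is true for each factor. By the induction hypothesis and the K\"unneth
formula, the sheaves $R^rp_*\Fc$ with $r>0$ are supported on $D$ within
$H_N^\circ$. We thus have exact sequences
$$
\mathcal H^r_D(Rp_*\Fc)\longrightarrow R^rp_*\Fc\longrightarrow
\mathcal H^{r+1}_D(p_*\Fc)\qquad(r>0)
$$
on $H_N^\circ$. By Lemma~\ref{smooth}, $p^{-1}(D)$ has codimension $N-1$ in the
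smooth scheme $\Zc$. So the left term vanishes for $r<N-1$. By
Lemma~\ref{depth}, the right term vanishes for $r<N-2$. Hence $R^rp_*\Fc=0$ for
$0<r\le N-3$.

For larger $r$ we look at the fibre of $p$ over $J'\in D\cap H_N^\circ$. It has
at most one point unless the kernel of $x$ has dimension $k+1$. In that case it
is the set of $y$-stable hyperplanes in this kernel. As $y$ has a single
eigenvalue, this set is $\PP^{\sigma-1}$, where $\sigma$ is the dimension of the
socle of $\C[x,y]/J'$ at its point on the line $x=0$. By the Hilbert--Burch
theorem, $J'$ lies in the $\sigma$-th power of the maximal ideal of that point.
Thus $N\ge\binom{\sigma+1}2$.

If $\sigma\ge2$, this gives $\sigma-1\le N-3$, unless $\sigma=2$ and $N=3$. In
that remaining case $J'$ is the square of a maximal ideal, so $k=1$ and
$p^{-1}(U)\subseteq\PP^1_U$. Since $\Pc$ is generated by its sections, $\Fc$ is a
quotient of a sum of copies of $\OO_{\PP^1_U}(-d)$ with $d\le1$. Hence
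$R^1p_*\Fc=0$ there as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resolution}]
By Lemma~\ref{vanishing} and Theorem~\ref{haiman}(b), we may apply
Lemma~\ref{linear} to $\Pc$ on $p^{-1}(U)$. By Lemma~\ref{depth}, the generators
of $H^0(\Pc)$ can be chosen in $R_n$.
\end{proof}

\section{The module $M_{\mu+ij}$}

Fix a partition $\mu$ of $n-1$ and a cell $(i,j)\notin\mu$. The union
$\lambda=\mu\cup\Gamma$ is a Ferrers diagram. Let $(i_1,j_1),\ldots,(i_c,j_c)$ be
the minimal cells of $\Gamma$, listed so that $i_1>\cdots>i_c$ and
$j_1<\cdots<j_c$. Adding $(i_m,j_m)$ to $\mu$ gives a partition $\mu^{(m)}$ of
$n$. Put $i_0=i+1$, $j_{c+1}=j+1$ and
$$
v_m=t^{i_m}q^{j_m}\quad(1\le m\le c),\qquad
u_m=t^{i_m}q^{j_{m+1}}\quad(0\le m\le c).
$$

As in the orbit method of \cite{GH,BBGHT}, choose distinct complex numbers $z_a$
for the rows of $\lambda$ and distinct complex numbers $w_b$ for its columns. Let
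$\Omega\subset(\C^2)^n$ be the set of $n$-tuples that list, in some order, the
points $(z_a,w_b)$ for $(a,b)\in\mu$ together with one point $(z_a,w_b)$ with
$(a,b)\in\Gamma$. It has $s\,n!$ elements.

\begin{thm}\label{main}
With this notation:
\begin{enumerate}
\item[(a)] $M_{\mu+ij}$ is a direct sum of $s$ regular representations of $\Sy_n$.
\item[(b)] $I_{\mu+ij}$ is spanned by the top degree homogeneous components of
the polynomials that vanish on $\Omega$.
\item[(c)] The Frobenius characteristic is
\begin{equation}\label{frob}
C_{\mu+ij}=\frac1{(1-q)(1-t)}\sum_{m=1}^c
\frac{\prod_{l=0}^c(1-u_l/v_m)}{\prod_{l\ne m}(1-v_l/v_m)}\ \tH_{\mu^{(m)}}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\rm
The rotation $(a,b)\mapsto(i-a,j-b)$ turns $\Gamma$ into a Ferrers diagram $\tau$
and turns $(i_m,j_m)$ into a corner of $\tau$. Let $\rho$ be $\tau$ without this
corner. The coefficient of $\tH_{\mu^{(m)}}$ in \eqref{frob} is the telescoped
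form of the Pieri coefficient $c_{\tau\rho}$ in
$\partial_{p_1}\tH_\tau=\sum_\rho c_{\tau\rho}\tH_\rho$; see \cite[(I.14)]{BBGHT}.
\end{rem}

We prove the theorem by realizing $R_n/I_{\mu+ij}$ as a fibre of a flat family.
For this purpose we regard the $z_a$ and $w_b$ as indeterminates, and we let $A$
be the polynomial ring that they generate. We give $z_a$ the bidegree of $x$ and
$w_b$ that of $y$. Put $z_a=0$ and $w_b=0$ for rows and columns that do not meet
$\lambda$. The polynomials
$$
\pi_{ab}=\prod_{a'<a}(x-z_{a'})\prod_{b'<b}(y-w_{b'})
$$
form a basis of $A[x,y]$ over $A$. For a Ferrers diagram $\nu$, the $\pi_{ab}$
with $(a,b)\notin\nu$ span an ideal $\Jc_\nu$. The $A[x,y]$-module
$\Nc=\Jc_\mu/\Jc_\lambda$ is free of rank $s$ over $A$. We set
$$
Z=\operatorname{Proj}\ \Sym_{A[x,y]}\Nc .
$$

To keep the roles apart, we write $\xi,\eta$ for $x,y$ viewed as functions on
$Z$, and we put $A'=A[\xi,\eta]$. The module $\Nc$ is killed by $\pi_{i+1,0}$ and
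$\pi_{0,j+1}$. So $Z$ is proper over $\Spec A$, and $\xi,\eta$ are nilpotent on
the fibre over the origin.

The kernel $\Jc$ of the tautological map $\Jc_\mu\otimes_A\OO_Z\to\OO_Z(1)$ is a
flat family of ideals of colength $n$. It defines a morphism $Z\to H_n$, under
which $\Lambda^nB$ pulls back to $\OO_Z(1)$. The pullback of the Procesi bundle
is again denoted by $\Pc$.

\begin{lem}\label{ci}
The scheme $Z$ is cut out in $\PP^{c-1}_{A'}$ by a regular sequence of $c+1$
linear forms, of weights $u_0,\ldots,u_c$. The map $A'\to H^0(\OO_Z)$ is onto,
and $H^r(\OO_Z(-d))=0$ whenever $d\ge0$ and $r\ge\max(d,1)$.
\end{lem}

\begin{proof}
The module $\Nc$ is generated by the classes $T_m$ of the $\pi_{i_mj_m}$. With
$$
\alpha_m=\prod_{i_m\le a<i_{m-1}}(x-z_a),\qquad
\beta_m=\prod_{j_m\le b<j_{m+1}}(y-w_b),
$$
they satisfy
\begin{equation}\label{eqs}
\alpha_1T_1=0,\qquad \alpha_{m+1}T_{m+1}=\beta_mT_m\quad(1\le m<c),\qquad
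\beta_cT_c=0 .
\end{equation}
Consider the module presented by \eqref{eqs}. Modulo $T_1,\ldots,T_{m-1}$, the
generator $T_m$ is killed by $\alpha_m$ and by $\beta_m\cdots\beta_c$. So this
module is spanned over $A$ by $\sum_m(i_{m-1}-i_m)(j+1-j_m)=s$ elements.
Therefore it is $\Nc$, and \eqref{eqs} are the equations of $Z$.

The $\alpha_m$ and $\beta_m$ are monomials in disjoint sets of independent linear
forms, so they define a flat map $\Spec A'\to\C^{2c}$. To compute the codimension
of $Z$, we may thus treat them as independent variables. Take a stratum of
$\PP^{c-1}$ on which exactly $r<c$ of the $T_m$ vanish. At most $r$ of the
equations \eqref{eqs} vanish identically on it. The others are independent linear
conditions on the $\alpha_m$ and $\beta_m$, because they involve disjoint sets of
these variables. So $Z$ has codimension $c+1$, and the sequence is regular.

The Koszul complex now resolves $\OO_Z(-d)$ by sums of $\OO(-d-l)$ placed in
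degree $-l$. If $c=1$ the remaining assertions are clear. Suppose $c>1$. Apart
from $H^0(\OO)$, which occurs for $d=l=0$, the only cohomology of these terms is
$H^{c-1}(\OO(-d-l))$ with $d+l\ge c$. It contributes in total degree
$c-1-l\le d-1$. The assertions follow.
\end{proof}

Let $\mathbb M=H^0(Z,\Pc)$. This is a finitely generated bigraded $A$-module.

\begin{lem}\label{onto}
We have $H^r(Z,\Pc)=0$ for $r>0$, and the map $R_n\otimes A\to\mathbb M$ is onto.
\end{lem}

\begin{proof}
Put $k=\lambda_1-1$ and $f=\pi_{0,k+1}$, so that $f\in\Jc_\lambda$. In $A'[x,y]$
consider the ideal
$$
\Jc'=(x-\xi)\Jc_\mu+(f).
$$
This is the basic double link that adjoins a row to $\mu$. Since $x-\xi,f$ is a
regular sequence and $f\in\Jc_\mu$, the sequence
$$
0\to A'[x,y]/\Jc_\mu\xrightarrow{\ x-\xi\ }A'[x,y]/\Jc'\to A'[x,y]/(x-\xi,f)\to0
$$
is exact. Hence $\Jc'$ is a flat family of ideals of colength $N=n+k$. Moreover,
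the kernel of $x-\xi$ on the quotient is the subbundle $\Jc_\mu/\Jc'$ of rank
$k+1$, and its formation commutes with base change. On $Z$ we have
$$
(x-\xi)\Jc\subseteq\Jc'\subseteq\Jc.
$$
Translating the plane by $\xi$ therefore gives a morphism $Z\to\Zc_{n,k}$ that
lies over a morphism $\Spec A'\to H_N$.

The modules in the statement are finitely generated and graded over $A$, so we
may localize $A$ at the origin. Then $Z$ maps to $p^{-1}(U)$, where $U$ is taken
at the image of the origin of $\Spec A'$. The bundle $\Vc$ pulls back to
$\Jc_\mu/\Jc'$, since it contains this subbundle and has the same rank. So
$\OO(1)$ pulls back to $\Jc_\mu/\Jc=\OO_Z(1)$. Translation identifies the two
pullbacks of the Procesi bundle, and replaces each $x_m$ by $x_m-\xi$.

The resolution of Theorem~\ref{resolution} consists of vector bundles, so it
stays exact on $Z$. By Lemma~\ref{ci}, $H^{r+d}(\OO_Z(-d))=0$ for $r>0$ and
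$d\ge0$. This gives $H^r(Z,\Pc)=0$. Also $H^d(\OO_Z(-d))=0$ for $d\ge1$, so
$H^0(\OO_Z)^{b_0}\to\mathbb M$ is onto. Thus $\mathbb M$ is generated by $R_n$
over $A'$.

Finally, $\sum_m x_m$ is the trace of $x$ on $B$. It differs from $\xi$ by the
trace of $x$ on $A[x,y]/\Jc_\mu$, which lies in $A$. The same holds for $\eta$.
Hence $R_n\otimes A$ maps onto $\mathbb M$.
\end{proof}

\begin{lem}\label{free}
The $A$-module $\mathbb M$ is free. There is an $A$-linear form $\theta$ on its
alternating part such that $(f,g)\mapsto\theta(\Alt(fg))$ is a perfect pairing on
$\mathbb M$.
\end{lem}

\begin{proof}
By Lemma~\ref{ci}, $Z$ is Gorenstein of the same dimension as $A$, with dualizing
sheaf $\omega=\OO_Z(-c+c+1)=\OO_Z(1)$. Theorem~\ref{haiman}(c) identifies
$\Pc^*\otimes\omega$ with $\Pc$. Grothendieck duality and Lemma~\ref{onto} then
give
$$
R\Hom_A(\mathbb M,A)\cong R\Gamma(Z,\Pc^*\otimes\omega)\cong\mathbb M .
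$$
So $\operatorname{Ext}^r_A(\mathbb M,A)=0$ for $r>0$, and the graded module
$\mathbb M$ is free. For $\theta$ we take the trace map $H^0(Z,\omega)\to A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{onto}, the fibre of $\mathbb M$ at $z=w=0$ is $R_n/I$ for some
bihomogeneous ideal $I$. Over the open set where the $z_a$ are distinct and the
$w_b$ are distinct, $Z$ is a disjoint union of $s$ sections, one for each cell of
$\Gamma$. There the fibre of $\mathbb M$ is the coordinate ring of $\Omega$. As
$\mathbb M$ is free, $R_n/I$ is a direct sum of $s$ regular representations.

We show that $I=I_{\mu+ij}$. By Lemma~\ref{free}, $I$ is the annihilator of an
alternating polynomial $\Delta$, so $I^\perp$ is spanned by the derivatives of
$\Delta$. Let $L$ be a diagram with $n$ cells, and consider the section
$\bigwedge_{(a,b)\in L}\pi_{ab}$ of $\Lambda^nB$ on $Z$. The $\pi_{ab}$ with
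$(a,b)\notin\mu$ all map into the line bundle $\Jc_\mu/\Jc$, and those with
$(a,b)\notin\lambda$ map to zero. So the section vanishes unless $L=\mu+ab$ with
$(a,b)\in\Gamma$. Setting $z=w=0$, we see that $\Delta_L\in I$ for every other
$L$.

The alternating part of $I^\perp$ is therefore contained in the span of the $s$
determinants $\Delta_{\mu+ab}$ with $(a,b)\in\Gamma$. Both spaces have dimension
$s$, so they are equal. In particular $\Delta_{\mu+ij}\in I^\perp$. On the other
hand, \eqref{move} shows that $\Delta\in M_{\mu+ij}$. Hence
$I^\perp=M_{\mu+ij}$, which proves (a).

A nonzero homogeneous element of $I$ lifts to a homogeneous element of the kernel
of $R_n\otimes A\to\mathbb M$. Specializing $z$ and $w$ turns the lift into a
polynomial that vanishes on $\Omega$ and has the given element as its top
component. So $I$ is contained in the ideal described in (b). Both ideals have
colength $s\,n!$, and (b) follows.

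For (c) we apply the Atiyah--Bott formula to $\Pc$, regarded as a sheaf on
$\PP^{c-1}_{A'}$ with the torus action given by the bigrading. The fixed points
are the $c$ coordinate points over the origin. The $m$-th one maps to the
monomial ideal of $\mu^{(m)}$, where the fibre of $\Pc$ contributes
$\tH_{\mu^{(m)}}$. At this point the coordinates of $\PP^{c-1}$ have weights
$v_l/v_m$, and the equations \eqref{eqs} have weights $u_l/v_m$. The variables
$\xi,\eta$ contribute $1/((1-q)(1-t))$, and $A$ contributes its Hilbert series.
By Lemma~\ref{onto}, the sum of the local terms is the Frobenius characteristic
of $\mathbb M$. Since $\mathbb M$ is free, dividing by the Hilbert series of $A$
gives \eqref{frob}.
\end{proof}

The theorem produces one bigraded regular representation for each cell outside
$\mu$. These correspond to the ``atoms'' that were defined for holes in
\cite{BBGHT}.

\begin{cor}
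The right side of \eqref{frob} is Schur positive. Moreover,
$$
C_{\mu+ij}-t\,C_{\mu+(i-1,j)}-C_{\mu+(i,j-1)}+t\,C_{\mu+(i-1,j-1)}
$$
is the Frobenius characteristic of a bigraded regular representation.
\end{cor}

\begin{proof}
The first assertion is clear. By \eqref{move}, $\sum_m\partial_{x_m}$ maps
$M_{\mu+ij}$ onto $M_{\mu+(i-1,j)}$. Call its kernel $K_{ij}$. By
Theorem~\ref{main}(a), $K_{ij}$ contains one regular representation for each cell
of $\Gamma$ in row $i$. We have $K_{i,j-1}\subseteq K_{ij}$, and the displayed
expression is the characteristic of the quotient.
\end{proof}

\begin{rem}\rm
With two extra cells, the dimension is no longer obtained by counting the
diagrams that lie below $L$. For $L=\{(1,0),(3,0)\}$ there are five such
diagrams. But $\Delta_L$ is a binary quartic killed by
$\partial_{x_1}^2+\partial_{x_2}^2$, so $\dim M_L=4\cdot2!$.
\end{rem}

\section{The ideal $I^0_{\mu+ij}$}

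For $S\subseteq\X$, write $\overline S=\X-S$. Let $e_r(S)$ and $h_r(S)$ be the
elementary and complete symmetric polynomials in $S$. For a partition $\nu$, put
$\delta_k(\nu)=\nu'_1+\cdots+\nu'_k$. When $\nu$ is a partition of $n$,
Tanisaki's theorem \cite{T} and its dual form \cite[Section~4]{AB} state that
\begin{equation}\label{tanisaki}
I^0_\nu=\big\langle e_r(\overline S):\ r>\delta_{|S|}(\nu)-|S|\big\rangle
=\big\langle h_r(S):\ r>\delta_{|S|}(\nu)-|S|\big\rangle .
\end{equation}

Let $\ell=i-\mu'_{j+1}$ be the number of empty cells under $(i,j)$. The
{\sl height} of a column of $\mu+ij$ is $i+1$ for column $j$, and is the length of
the column otherwise. Let $\widehat\delta_k$ be the sum of the $k$ largest
heights. For $0\le\zeta\le\ell$, let $\nu(\zeta)$ be the partition of $n$ obtained
by lengthening row $i-\zeta$ of $\mu$ by one cell and reordering the rows. The
cell that it adds to $\mu$ lies in column $\kappa(\zeta)=\mu_{i-\zeta+1}\le j$, in
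a row at most $i-\zeta$.

\begin{thm}\label{yfree}
We have
$$
I^0_{\mu+ij}=\big\langle e_r(\overline S):\ r>\delta_{|S|}(\mu)+1-|S|\big\rangle
+\big\langle h_r(S):\ r>\widehat\delta_{|S|}-|S|\big\rangle ,
$$
where $S$ runs over the subsets of $\X$.
\end{thm}

We follow the plan used in \cite[Section~5]{AB} for a hole, filtering by the
powers of $h_1=h_1(\X)$. Let $\widetilde I$ denote the ideal on the right.

\begin{lem}
We have $\widetilde I\subseteq I^0_{\mu+ij}$.
\end{lem}

\begin{proof}
Let $|S|=k$. Expanding along the extra cell writes $\Delta_{\mu+ij}$ as a
combination of the products $x_m^iy_m^j\Delta_\mu$, where $\Delta_\mu$ is taken in
the points other than the $m$-th. Let $r>\delta_k(\mu)+1-k$. If
$x_m\in\overline S$, then
$$
e_r(\overline S)=e_r(\overline S-x_m)+x_m\,e_{r-1}(\overline S-x_m),
$$
and both terms kill the product by \eqref{tanisaki} for $\mu$. If $x_m\in S$, the
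same holds for $e_r(\overline S)$ itself, because $r>\delta_{k-1}(\mu)-(k-1)$.

Next, the coefficient of a monomial in $\Y$ in $\Delta_{\mu+ij}$ is a product of
alternants in disjoint sets of the $x_m$, one for each column. Suppose that a
column of height $g$ contains the nonempty part $S'$ of $S$. By
\cite[Proposition~3.3]{AB} and Laplace expansion, $h_{r'}(S')$ kills its alternant
when $r'>g-|S'|$. At most $k$ columns meet $S$. Expanding $h_r(S)$ over these
columns, we see that it kills the product when $r>\widehat\delta_k-k$.
\end{proof}

\begin{lem}\label{step}
We have $h_1^{\ell+1}\in\widetilde I$. For $0\le\zeta\le\ell$ we have
$h_1^\zeta\,I^0_{\nu(\zeta)}\subseteq\widetilde I+\langle h_1^{\zeta+1}\rangle$.
\end{lem}

\begin{proof}
Taking $S=\emptyset$ shows that $e_r(\X)\in\widetilde I$ for $r\ge2$. The usual
generating functions then give
$h_r(S)\equiv h_1h_{r-1}(S)+(-1)^re_r(\overline S)$ modulo $\widetilde I$. So, for
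$|S|=k$,
\begin{equation}\label{shift}
h_r(S)\equiv h_1\,h_{r-1}(S)\pmod{\widetilde I}\qquad\text{if } r>\delta_k(\mu)+1-k .
\end{equation}
Since $\widehat\delta_n=n+\ell$, we get
$h_1^{\ell+1}\equiv h_{\ell+1}(\X)\equiv0$.

Now let $h_r(S)$ be a generator of $I^0_{\nu(\zeta)}$ as in \eqref{tanisaki}, with
$|S|=k\ge1$. If $r>\delta_k(\mu)+1-k$, we conclude by \eqref{shift}. Otherwise we
must have $k\le\kappa(\zeta)$ and $r=\delta_k(\mu)+1-k$. Then
$\mu'_k\ge i+1-\zeta$, and so
$$
\widehat\delta_k=\delta_{k-1}(\mu)+\max(\mu'_k,\,i+1)\le\delta_k(\mu)+\zeta .
$$
Hence $r+\zeta>\widehat\delta_k-k$, and \eqref{shift} gives
$h_1^\zeta h_r(S)\equiv h_{r+\zeta}(S)\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{yfree}]
By Lemma~\ref{step},
$$
\dim\C[\X]/\widetilde I\ \le\ \sum_{\zeta=0}^\ell\dim M^0_{\nu(\zeta)} .
$$
By \eqref{move}, the operator $\sum_m\partial_{x_m}$ maps
$M^0_{\mu+(i-\zeta,\,j)}$ onto $M^0_{\mu+(i-\zeta-1,\,j)}$. Its kernel contains
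$M^0_{\nu(\zeta)}$, because $\Delta_{\nu(\zeta)}$ is a derivative of
$\Delta_{\mu+(i-\zeta,\,j)}$ and is killed by the operator. Summing over $\zeta$,
we obtain
$$
\dim\C[\X]/I^0_{\mu+ij}=\dim M^0_{\mu+ij}\ \ge\ \sum_{\zeta=0}^\ell\dim M^0_{\nu(\zeta)} .
$$
Since $\widetilde I\subseteq I^0_{\mu+ij}$, the two ideals are equal.
\end{proof}

\begin{cor}
For each $\zeta$, let $\mathcal B_\zeta$ be a set of polynomials whose classes
form a basis of $\C[\X]/I^0_{\nu(\zeta)}$. Then
$\bigcup_{\zeta=0}^\ell h_1^\zeta\,\mathcal B_\zeta$ is a basis of
$\C[\X]/I^0_{\mu+ij}$.
\end{cor}

\end{document}
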